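\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\hh}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sys}{\operatorname{sys}}

\title{Algebraic models of Weierstrass curves\\ of every discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weierstrass curves $W_D$ form the main family of Teichm\"uller curves in genus two. Kumar and Mukamel computed plane models of $W_D$ for the thirty fundamental discriminants below $100$. We give a closed formula for a plane model of $W_D$ for every nonsquare discriminant, and an explicit linear system that also covers the squares. For nonsquare $D$ we determine the degree of the model, the odd part of its denominator and the asymptotic size of its coefficients, and we show that it can be computed in time $O(D^{9/2+\epsilon})$.
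\end{abstract}

\tableofcontents

\section{Introduction}
Let $D\ge 5$ be an integer congruent to $0$ or $1$ modulo $4$, and let $\mathcal O_D$ be the quadratic order of discriminant $D$. The \emph{Weierstrass curve} $W_D$ parametrizes pairs $(X,[\omega])$ in which $X$ has genus two, $\omega$ has a double zero, and $\omega$ is an eigenform for proper real multiplication by $\mathcal O_D$ on the Jacobian of $X$. Its components are Teichm\"uller curves \cite{Ca,Mc1}. Mukamel \cite[Problem 1]{Mu1} asked for a description of $W_D$ as an algebraic curve. After examples of genus zero \cite{Lo,BM}, the main advance was the following result of \cite{KM}.

\begin{thmnn}[Kumar--Mukamel]
For each fundamental discriminant $1<D<100$, the curve $W_D$ is birational to an explicitly listed plane curve over $\qq$.
\end{thmnn}

Their proof treats one discriminant at a time by computer, starting from a known equation for the Hilbert modular surface containing $W_D$. For square $D$, Mukamel \cite{Mu2} gave models in terms of two $j$-invariants. M\"oller and Zagier \cite{MZ} described $W_D$ analytically, as the zero locus of a product of theta derivatives, and obtained expansions at its cusps. In this paper we give one formula for a polynomial defining $W_D$, valid for all nonsquare $D$, and we determine how large this polynomial is.

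\paragraph{Invariants of quintics.}
A form with a double zero can be written as $du/v$ on a curve $v^2=\prod_{i=1}^5(u-t_i)$. For each of the twelve pentagons $\gamma$ with vertex set $\{1,\dots,5\}$, let $Z_\gamma$ be the product of $(t_i-t_j)^2$ over the edges of $\gamma$. Set
\begin{equation}\label{eq:inv}
I=\frac14\sum_\gamma Z_\gamma,\quad \Delta=\prod_{i<j}(t_i-t_j)^2,\quad J=\frac16\Big(\sum_\gamma Z_\gamma^3-4I^3\Big),\quad r=\frac{\Delta}{I^2},\quad s=\frac{J}{I^3}.
\end{equation}
Our models lie in the $(r,s)$-plane. These coordinates, unlike those of \cite{KM}, do not depend on $D$. The \emph{weighted degree} of $r^js^k$ is $2j+3k$.

\paragraph{Power series at cusps.}
Following McMullen \cite{Mc2}, a \emph{prototype} is an integer quadruple $P=(a,b,c,e)$ with
\[ D=e^2+4bc,\quad b,c>0,\quad c+e<b,\quad 0\le a<\gcd(b,c),\quad \gcd(a,b,c,e)=1. \]
Throughout we write
\[ \lambda=\tfrac12(e+\sqrt D),\quad g=\gcd(b,c),\quad h=\gcd(b,c,e),\quad b'=b/g,\quad c'=c/g. \]
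Let a dot denote $q\,d/dq$, and consider the system
\begin{equation}\label{eq:ode}
\ddot t_i=\frac12\sum_{j\ne i}\frac{(\dot t_i-\dot t_j)^2}{t_i-t_j}\qquad(1\le i\le5).
\end{equation}
It has a unique solution in $\cc[[q]]$ with constant terms $(\lambda^2,\lambda^2,b^2,b^2,0)$ and leading terms
\begin{equation}\label{eq:init}
t_1-t_2=16\lambda^2\kappa\,q^{c'}+\cdots,\qquad t_3-t_4=16b^2q^{b'}+\cdots,\qquad \kappa=\exp\Big(\frac{\pi i a}{b}\Big)\Big(\frac{b-\lambda}{b+\lambda}\Big)^{e/b}.
\end{equation}
Here $0<\lambda<b$, and the power is the positive one. The solution is given by a simple recursion (Proposition \ref{prop:rec}). Substituting it in Equation \ref{eq:inv} gives power series $r_P(q)$ and $s_P(q)$.

\paragraph{Plane models.}
Let $n=n_D=\sum_P(b'+c')$, the sum over the prototypes of discriminant $D$.

\begin{thm}\label{thm:main}
For every nonsquare discriminant $D$, the series
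\begin{equation}\label{eq:main}
w_D(r,s)=s^n\exp\bigg(-\sum_{j,k\ge1}\frac{r^j}{2k\,s^k}\sum_P\Res_{q=0}\frac{s_P^k\,dr_P}{r_P^{j+1}}\bigg)
\end{equation}
is a squarefree polynomial in $\qq[r,s]$ of weighted degree $3n=20|\chi(W_D)|$. The map $(r,s)$ is birational from $W_D$ to the curve $w_D(r,s)=0$.
\end{thm}

Here $\chi$ is the orbifold Euler characteristic, computed in \cite{Ba}. The formula is finite, since only $j\le 3n/2$ and $k\le n$ are needed.

\paragraph{Spin components and the family of curves.}
For nonsquare $D$, the curve $W_D$ is irreducible unless $D\equiv1\bmod 8$. In that case it has two components $W_D^0$ and $W_D^1$. The cusp of $P$ lies on the one indexed by the \emph{spin} $(e-f)/2+(c+1)(a+b+ab)\bmod2$, where $f$ is the conductor of $\mathcal O_D$ \cite{Mc2}.

\begin{thm}\label{thm:spin}
Let $D$ be a nonsquare discriminant.
\begin{enumerate}
\item If $D\equiv1\bmod8$, then restricting the sums in $n$ and in Equation \ref{eq:main} to the prototypes of spin $\epsilon$ gives a polynomial defining a birational model of $W_D^\epsilon$.
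\item Let $H$ be a symmetric, translation invariant form of degree $10m$ in the $t_i$. Let $\phi=H/I^m$, with expansion $\phi_P(q)$. Then
\[ N_H(r,s)=w_D(r,s)\sum_{j,k\ge0}\frac{r^j}{2s^{k+1}}\sum_P\Res_{q=0}\frac{\phi_Ps_P^k\,dr_P}{r_P^{j+1}} \]
is a polynomial of weighted degree at most $3n-3+m$, and $\phi=N_H/\partial_sw_D$ on $W_D$.
\end{enumerate}
\end{thm}

The functions $\phi$ determine the quintic up to affine substitutions. So the second part recovers $(X,[\omega])$ from a general point of the model.

\paragraph{Square discriminants.}
When $D$ is a square, $W_D$ has further cusps that do not come from prototypes. Each component still contains the cusp of some prototype \cite{Mc2}, and one such cusp is enough.

\begin{thm}\label{thm:square}
Let $D\ge5$ be any discriminant, let $V$ be a component of $W_D$ containing the cusp of $P$, and let $d=20|\chi(V)|$. Up to scale there is exactly one nonzero polynomial $w$ of weighted degree at most $d$ with $w(r_P,s_P)\equiv0\bmod q^{d^2}$. The curve $V$ is birational to $w(r,s)=0$.
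\end{thm}

\paragraph{Denominators and heights.}
Let $\T$ be the set of all integer triples $(b,c,e)$ with $b,c>0$ and $e^2+4bc=D$, and let $\varphi$ be Euler's function.

\begin{thm}\label{thm:den}
For nonsquare $D$, the least common denominator of the coefficients of $w_D$ is
\[ 2^{\nu_D}\prod_{(b,c,e)\in\T}(b/h)^{12\varphi(h)b/h}, \]
where $\nu_D$ is an integer with $|\nu_D|=O(n)$.
\end{thm}

For fundamental $D$ the product is $\prod b^{12b}$. Its prime factors divide the integer $N(D)$ with which Kumar and Mukamel bounded the bad primes of their examples. Define the height $\operatorname{ht}(w_D)$ as the logarithm of the largest absolute value of a coefficient, after scaling the coefficients to coprime integers.

\begin{thm}\label{thm:height}
For nonsquare $D$ we have $n\asymp D^{3/2}$ and
\[ \operatorname{ht}(w_D)=18\,n\log D+O(n)=120\,|\chi(W_D)|\,\big(\log D+O(1)\big). \]
\end{thm}

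The implied constants are absolute. This is an analogue of Cohen's theorem \cite{Co} on the height of the classical modular polynomials.

\paragraph{Computing the models.}
Our last result bounds the cost of evaluating Equation \ref{eq:main}.

\begin{thm}\label{thm:time}
For each $\epsilon>0$ there is an algorithm that computes $w_D$, for nonsquare $D$, in $O(D^{9/2+\epsilon})$ bit operations.
\end{thm}

A dense table of the coefficients has $\asymp D^3$ entries, and the largest has $\asymp D^{3/2}\log D$ digits. The running time is therefore within a factor $D^\epsilon$ of the size of such a table with entries of fixed width. We do not prove that most entries are this large, and we do not determine $\nu_D$. None of the proofs uses machine computation.

\paragraph{Outline.}
\begin{enumerate}
\item In Section \ref{sec:five} we show that forgetting the zero of $\omega$ is birational on $W_D$.
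\item In Section \ref{sec:theta} we expand the branch points of a genus two curve in terms of its periods, over both $\cc$ and $\cc_p$.
\item In Section \ref{sec:cusps} we derive Equations \ref{eq:ode} and \ref{eq:init} and prove Theorems \ref{thm:main}--\ref{thm:square}.
\item In Section \ref{sec:den} we prove Theorem \ref{thm:den} by counting totally degenerate $p$-adic points.
\item In Section \ref{sec:height} we prove Theorem \ref{thm:height} by integrating over the surfaces with a long cylinder.
\item In Section \ref{sec:time} we prove Theorem \ref{thm:time}.
\end{enumerate}

\section{Five points on the line}\label{sec:five}
In this section we map Weierstrass curves birationally into a surface that does not depend on $D$.

\paragraph{Coordinates.}
Five distinct points $P_1,\dots,P_5$ of $\pp^1$ can be moved to $(0,x,\infty,1/y,1)$ by a unique M\"obius transformation. This defines coordinates $(x,y)$ on $\M_{0,5}$. Represent the points by the vectors $(0,1)$, $(x,1)$, $(1,0)$, $(1,y)$, $(1,1)$, and replace the differences in Equation \ref{eq:inv} by determinants. Then $I$, $\Delta$ and $J$ become polynomials in $x$ and $y$. When $y=0$, the nonzero $Z_\gamma$ are $1$, $x^2$ and $(1-x)^2$, each occurring twice. Hence
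\begin{equation}\label{eq:bdry}
\Delta=\big(xy(1-x)(1-y)(1-xy)\big)^2,\qquad I(x,0)=1-x+x^2,\qquad J(x,0)=x^2(1-x)^2.
\end{equation}
All three lie in $\zz[1/2][x,y]$, because $\sum Z_\gamma^3\equiv(\sum Z_\gamma)^3\bmod3$.

The functions $I,\Delta,J$ are invariants of binary quintics of degrees $4,8,12$. The invariants of degree divisible by four form a polynomial ring on generators of these degrees \cite{GY}. By Equation \ref{eq:bdry}, $\Delta$ is not a multiple of $I^2$, and $J$ is not a combination of $I^3$ and $I\Delta$. So $I,\Delta,J$ generate this ring, and they identify $\M_{0,5}/S_5$ with the open set $\Delta\ne0$ in $\pp(1,2,3)$.

\paragraph{Forgetting the zero.}
Let $W$ be a finite union of components of Weierstrass curves. Let $\wt W\to W$ be the orbifold cover of degree $120$ given by ordering the five Weierstrass points at which $\omega$ does not vanish.

\begin{prop}\label{prop:inj}
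The maps $\wt W\to\M_{0,5}$ and $W\to\pp(1,2,3)$ are generically injective. A reduced equation for the image of $W$ pulls back to a reduced equation for the image of $\wt W$.
\end{prop}

\begin{proof}
The square $\omega^2$ descends to a quadratic differential $Q$ on $\pp^1$ with simple poles at the five points. The Teichm\"uller disc of $\omega$ maps to that of $Q$, whose tangent vector is the class of $\overline Q/|Q|$. Among integrable holomorphic quadratic differentials $Q'$ of norm one, $|\int Q'\,\overline Q/|Q||$ is largest exactly when $Q'/Q$ has constant argument, that is, when $Q'\in\cc Q$. Thus the tangent line determines $[Q]$, and hence the point of $\wt W$. So a smooth point of the image has only one preimage. The statement for $W$ follows by equivariance.

Since $W$ has only finitely many orbifold points, $S_5$ acts freely at general points of $\wt W$, and hence at general points of its image. The quotient map of $\M_{0,5}$ is \'etale there, which gives the last assertion.
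\end{proof}

\section{Theta gradients}\label{sec:theta}
Our goal in this section is Proposition \ref{prop:theta}, which we use at all places of $\qq$. The description of branch points by theta gradients is classical. Its use for $W_D$ is due to M\"oller and Zagier \cite{MZ}. For analytic tori over $\cc_p$, see \cite[Chapter 6]{FP}.

\paragraph{Slopes.}
Let $k$ be $\cc$ or $\cc_p$, and let
\[ \U=\{(\alpha,\beta,z)\in(k^*)^3:\ |\alpha|,|\beta|<\min(|z|,|z|^{-1})\}. \]
A point of $\U$ defines the principally polarized abelian surface $(k^*)^2/\langle(\alpha^2,z^2),(z^2,\beta^2)\rangle$. Over $\cc$, its period matrix $(\tau_{jk})$ satisfies $(\alpha,\beta,z)=(\exp\pi i\tau_{11},\exp\pi i\tau_{22},\exp\pi i\tau_{12})$. Let $T_1,T_2$ be the coordinates on $(k^*)^2$. The \emph{slope} of the form $A_1\,dT_1/T_1+A_2\,dT_2/T_2$ is $A_1/A_2$.

The six odd theta functions have the shape
\[ \theta=\sum_m\pm\,\alpha^{m_1^2}\beta^{m_2^2}z^{2m_1m_2}\,T_1^{m_1}T_2^{m_2}. \]
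For $\theta_1$ the sum is over $(0,\frac12)+\zz^2$, with sign $(-1)^{m_2-1/2}$. For $\theta_3$ and $\theta_6$ it is over $(\frac12,0)+\zz^2$ and $(\frac12,\frac12)+\zz^2$ respectively, with sign $(-1)^{m_1-1/2}$. Up to constant factors, $\theta_2$, $\theta_4$, $\theta_5$ are obtained from $\theta_1$, $\theta_3$, $\theta_6$ by changing the sign of $\alpha$, $\beta$, $z$ respectively. Let $\xi_i$ be the slope of $d\theta_i$ at the origin.

If the surface is the Jacobian of $X$, the divisor of $\theta_i$ is a copy of $X$ with a Weierstrass point at the origin. So $\xi_i$ is the slope of the form with a double zero at that point. Thus $X$ is the double cover of the line of slopes branched at $\xi_1,\dots,\xi_6$. If the surface is a polarized product, the $\xi_i$ take only two values.

\paragraph{Expansions.}
Let $\mathfrak I$ be the set of series with integer coefficients in the monomials $\alpha^i\beta^jz^l$ with $i,j\ge0$ and $i+j\ge\max(1,|l|)$. Write $F\doteq G$ if $F/G$ lies in the group $1+\mathfrak I$. Over $\cc_p$, elements of $\mathfrak I$ converge on $\U$ and have absolute value less than one. Over $\cc$, those occurring below tend to zero with $(\alpha,\beta)$, locally uniformly in $z$.

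\begin{prop}\label{prop:theta}
We have
\begin{gather*}
\xi_1\doteq-\xi_2\doteq\tfrac12(\xi_1-\xi_2)\doteq2\alpha(z-z^{-1}),\qquad
\xi_3^{-1}\doteq-\xi_4^{-1}\doteq\tfrac12(\xi_3^{-1}-\xi_4^{-1})\doteq2\beta(z-z^{-1}),\\
\xi_6\doteq\xi_5^{-1}\doteq\frac{z+1}{z-1},\qquad \xi_6-1\doteq\frac2{z-1},\qquad \xi_6+1\doteq\frac{2z}{z-1},\qquad \xi_6-\xi_5\doteq\frac{4z}{z^2-1}.
\end{gather*}
If $\rho=\xi_6$ and $(x,y)$ are the coordinates of $(\xi_1,\dots,\xi_5)$, then
\begin{equation}\label{eq:xy}
x\doteq\frac{16\alpha\rho^2}{1-\rho^2},\qquad y\doteq\frac{16\beta}{1-\rho^2},\qquad z\doteq\frac{\rho+1}{\rho-1}.
\end{equation}
\end{prop}

\begin{proof}
The gradient at the origin is $(A_1,A_2)=\sum\pm(m_1,m_2)\alpha^{m_1^2}\beta^{m_2^2}z^{2m_1m_2}$. Group the terms by $(|m_1|,|m_2|)$. For $\theta_6$, the group with $m_1,m_2>0$ is
\[ \pm2\alpha^{m_1^2}\beta^{m_2^2}\big(m_1(z^{2m_1m_2}+z^{-2m_1m_2}),\ m_2(z^{2m_1m_2}-z^{-2m_1m_2})\big). \]
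For $\theta_1$ the two inner signs are exchanged, and the groups with $m_1=0$ are halved. In $A_1$ and $A_2$, and for $\theta_6$ also in $A_1\pm A_2$, the first nonzero group divides all later ones with quotient in $\mathfrak I$. Indeed, the bound on the exponent of $z$ follows from $m_1^2+m_2^2-2m_1m_2=(m_1-m_2)^2$. This is at least $1/4$ for $\theta_1$, and at least $1$ for $\theta_6$ unless $m_1=m_2$. This gives the formulas for $\xi_1$, $\xi_6$ and $\xi_6\pm1$. Those for the other $\xi_i$ follow by symmetry.

The average of an element of $1+\mathfrak I$ and its image under a sign change is again in $1+\mathfrak I$. This gives $\xi_1-\xi_2$ and $\xi_3^{-1}-\xi_4^{-1}$. It also gives
\[ \frac{2(\xi_5-\xi_6)}{(\xi_6-1)(\xi_5-1)}=\frac{\xi_6+1}{\xi_6-1}-\frac{\xi_5+1}{\xi_5-1}\doteq2z, \]
and hence $\xi_6-\xi_5$. Finally, $\xi_i/\xi_j$ and $\xi_j/\xi_l$ lie in $\mathfrak I$ for $i\in\{1,2\}$, $j\in\{5,6\}$ and $l\in\{3,4\}$. So $x\doteq(\xi_2-\xi_1)/\xi_5$ and $y\doteq\xi_5(\xi_4^{-1}-\xi_3^{-1})$. Equation \ref{eq:xy} follows, since $\rho^2-1\doteq4z/(z-1)^2$.
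\end{proof}

\section{Cusp expansions and plane models}\label{sec:cusps}
In this section we show that the series of the introduction describe $W_D$ near its cusps. We then assemble them into a global equation.

\paragraph{The recursion.}
We first solve Equation \ref{eq:ode} formally.

\begin{prop}\label{prop:rec}
Let $R$ be a $\qq(\sqrt D)$-algebra and let $\epsilon_1,\epsilon_2\in R^*$. Equation \ref{eq:ode} has a unique solution in $R[[q]]$ with constant terms $(\lambda^2,\lambda^2,b^2,b^2,0)$ such that $t_1-t_2$ and $t_3-t_4$ have leading terms $\epsilon_1q^{c'}$ and $\epsilon_2q^{b'}$.
\end{prop}

\begin{proof}
Put $L_{ij}=(\dot t_i-\dot t_j)/(t_i-t_j)$. Adding and subtracting equations shows that the system is equivalent to the constancy of $\sum t_i$ together with
\begin{align}
\ddot t_i+\ddot t_j&=\tfrac12\sum_{l\ne i,j}\big((\dot t_i-\dot t_l)L_{il}+(\dot t_j-\dot t_l)L_{jl}\big),\label{eq:sum}\\
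\dot L_{ij}&=\tfrac12\sum_{l\ne i,j}\big(L_{ij}L_{il}+L_{ij}L_{jl}-L_{il}L_{jl}\big)\label{eq:halphen}
\end{align}
for $(i,j)=(1,2)$ and $(3,4)$. We have $L_{12}(0)=c'$ and $L_{34}(0)=b'$. The other $L_{ij}$ have no constant term.

Suppose that the $t_i$, $L_{12}$ and $L_{34}$ are known modulo $q^m$, where $m\ge1$. Each product in Equation \ref{eq:sum} has two factors without constant term. So this equation determines $t_1+t_2$ and $t_3+t_4$ modulo $q^{m+1}$. Write $t_1-t_2=\epsilon_1q^{c'}E$. The equation $\dot E=(L_{12}-c')E$ determines $E$ modulo $q^m$, and hence $t_1-t_2$ modulo $q^{m+1}$. The same holds for $t_3-t_4$. Now all $t_i$ are known modulo $q^{m+1}$, and Equation \ref{eq:halphen} determines $L_{12}$ and $L_{34}$ modulo $q^{m+1}$. Each coefficient of each equation is used exactly once, so this proves existence as well as uniqueness.
\end{proof}

\paragraph{Teichm\"uller discs.}
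The disc generated by $(X,\omega)$ consists of the forms $\omega_\tau=\operatorname{Re}\omega+\tau\im\omega$, for $\tau\in\hh$. Write $\omega_\tau$ as a fixed multiple of $du/v$ on $v^2=\prod(u-t_i(\tau))$, with the $t_i$ holomorphic and $\sum t_i$ constant.

\begin{prop}\label{prop:ode}
The functions $t_i(\tau)$ satisfy Equation \ref{eq:ode}, with the dot denoting $d/d\tau$.
\end{prop}

\begin{proof}
Let $F(t_1,\dots,t_5)$ be a period of $du/v$. Translation invariance and differentiation under the integral give
\[ \sum_i\partial_iF=0,\qquad 2(t_i-t_j)\,\partial_i\partial_jF=\partial_iF-\partial_jF. \]
Therefore
\[ \ddot F=\sum_i\ddot t_i\,\partial_iF-\sum_{i<j}(\dot t_i-\dot t_j)^2\partial_i\partial_jF=\sum_iE_i\,\partial_iF, \]
where $E_i$ is the left side of Equation \ref{eq:ode} minus the right side. The periods of $\omega_\tau$ are affine in $\tau$, so $\ddot F=0$. Also $\sum E_i=0$. The periods are local coordinates on the stratum of forms with a double zero, and so on the set of distinct $t_i$ with fixed sum. Hence every $E_i$ vanishes.
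\end{proof}

Thus Equation \ref{eq:ode} is the geodesic equation of a flat connection of Lauricella type (cf.\ \cite{CHL}). With three roots in place of five, Equation \ref{eq:halphen} is the Darboux--Halphen system \cite{Ha}.

\paragraph{Initial conditions.}
Suppose that the horizontal direction is periodic. As $\im\tau\to\infty$, the form $\omega_\tau$ converges to the stable form obtained by replacing each horizontal cylinder by two half-infinite ones (see \cite{Ba}). The limit curve is irreducible, because $\omega$ has only one zero, and this zero is a smooth point. So the $t_i$ converge. The limit quintic has one double root for each cylinder and no triple root.

A prototype defines the connected sum of the tori $\cc/(b\zz+(a+ic)\zz)$ and $\cc/(\lambda\zz+i\lambda\zz)$ along $[0,\lambda]$. This surface has two horizontal cylinders, of circumferences $b$ and $\lambda$. McMullen \cite{Mc2} showed that this gives a bijection from the prototypes to the two-cylinder cusps of $W_D$, and that for nonsquare $D$ there are no other cusps. The constant terms in the next proposition were found in \cite[\S3]{BM}; see \cite{Ba,MZ} for related descriptions of the branches.

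\begin{prop}\label{prop:cusp}
On the disc of a prototype $P$, after a constant affine substitution, the $t_i$ are the power series determined by Equations \ref{eq:ode} and \ref{eq:init}. Here $q$ is a constant multiple of $\exp(\pi i\tau/b')$, and $q^2$ is a local coordinate at the cusp of $W_D$. In this coordinate $r$ has a zero of order $b'+c'$, and $s$ vanishes.
\end{prop}

\begin{proof}
The two cylinders of $\omega_\tau$ have moduli $(c/b)\im\tau$ and $\im\tau$. Consider an affine automorphism with unipotent derivative fixing the horizontal direction. It fixes the unique saddle connection lying on both sides of the wide cylinder, and hence all horizontal saddle connections. It is therefore a product of full twists in the cylinders. So the stabilizer of the cusp is generated by $\tau\mapsto\tau+b'$. Squares of twists fix the Weierstrass points, so the $t_i$ are power series in $\exp(\pi i\tau/b')$.

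The two tori give a symplectic basis in which $\omega_\tau$ has periods $b,\lambda,a+c\tau,\lambda\tau$. Its slope is $\rho=b/\lambda>1$, and the period matrix satisfies
\begin{equation}\label{eq:periods}
(a+c\tau)/b=\tau_{11}+\rho^{-1}\tau_{12},\qquad \tau=\tau_{22}+\rho\,\tau_{12}.
\end{equation}
Since $c\rho=\lambda-e$, eliminating $\tau$ gives
\begin{equation}\label{eq:humbert}
b\tau_{11}+e\tau_{12}-c\tau_{22}=a.
\end{equation}
As $\im\tau\to\infty$, both $\alpha$ and $\beta$ tend to zero. Also $z^2$ tends to a cross-ratio of the four distinct preimages of the nodes. The limit $\tau_\infty$ of $\tau_{12}$ does not depend on the twists of the cylinders. Without twists, the surface has a reflection that reverses the two horizontal cycles and fixes the two vertical ones. So $\tau_\infty$ is purely imaginary, and $z$ has a positive limit different from $1$. By Proposition \ref{prop:theta}, the only $\xi_i$ that can equal $\rho>1$ in the limit is $\xi_6$. Hence $z\to(b+\lambda)/(b-\lambda)$.

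The function $(\xi-\xi_5)/(\xi-\xi_6)$ is an affine coordinate with the zero of $\omega$ at infinity. Evaluating it at the $\xi_i$ gives
\[ \frac{t_1-t_5}{t_3-t_5}\to\frac{\lambda^2}{b^2},\qquad \frac{t_1-t_2}{t_1-t_5}\sim\pm16\alpha,\qquad \frac{t_3-t_4}{t_3-t_5}\sim\pm16\beta. \]
The signs can be removed by relabeling. Put $q=\exp(\pi i(\tau-\rho\tau_\infty)/b')$. Equations \ref{eq:periods} and \ref{eq:humbert} give $\beta\sim q^{b'}$ and $\alpha\sim\kappa q^{c'}$. Equation \ref{eq:ode} is invariant under constant affine substitutions and under rescaling the derivation. So Propositions \ref{prop:rec} and \ref{prop:ode} identify the $t_i$. The statements about $r$ and $s$ follow from Equations \ref{eq:bdry} and \ref{eq:xy}.
\end{proof}

\paragraph{Global equations.}
We can now prove the first three theorems, beginning with the one that gives the degree.

\begin{proof}[Proof of Theorem \ref{thm:square}]
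Scaling the $t_i$ by $\sigma$ scales $du/v$ by $\sigma^{-3/2}$. So a symmetric, translation invariant form of degree $3k$ in the $t_i$ is a modular form of weight $2k$ for the Fuchsian group of $V$. It is holomorphic at the cusps because the $t_i$ converge there. In particular $I^6$, $\Delta^3$ and $J^2$ have weight $40$. They have no common zero, even at the cusps, since their common vanishing requires a triple root.

By the valence formula, a general linear combination of these three forms has $20|\chi(V)|=d$ zeros. By Proposition \ref{prop:inj} and B\'ezout's theorem in $\pp(1,2,3)$, the image of $V$ has weighted degree $d$. It is not the curve $I=0$, by Proposition \ref{prop:cusp}. Its affine equation $w$ therefore has the required properties.

Conversely, let $w$ have weighted degree at most $d$. Then $(I^dw(r,s))^6$ is a modular form of weight $40d$. If it is nonzero it has $d^2$ zeros, so $w(r_P,s_P)$ has order at most $d^2/3$ in $q$. Thus the congruence forces $w$ to vanish on $V$.
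\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:spin}]
Since $\Delta$ does not vanish on $W_D$, the zeros of $r$ on the compactification are exactly the cusps. By Proposition \ref{prop:cusp}, $r$ has degree $n$. Let $s_1(r),\dots,s_n(r)$ be the values of $s$ on a fiber, and put $w=\prod(s-s_i(r))\in\cc(r)[s]$. The poles of $s$ are among the zeros of $I$. At these points $r$ has a pole and $s^2/r^3=J^2/\Delta^3$ is finite. So $w$ is a polynomial of weighted degree $3n$.

By Proposition \ref{prop:inj}, $w$ is squarefree and defines a birational model of $W_D$. The preceding proof gives $3n=20|\chi(W_D)|$. Field automorphisms of $\cc$ preserve the conditions defining $W_D$, and $w$ is monic in $s$. Hence $w\in\qq[r,s]$.

For small $r$ the whole fiber lies near the cusps. The residue theorem on small circles $|q|=\delta$ gives
\[ \sum_is_i(r)^k=\frac12\sum_P\frac1{2\pi i}\oint\frac{s_P^k\,dr_P}{r_P-r}=\frac12\sum_{j\ge0}r^j\sum_P\Res_{q=0}\frac{s_P^k\,dr_P}{r_P^{j+1}}. \]
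The factor $1/2$ appears because the local coordinate is $q^2$. For $k\ge1$ the term $j=0$ vanishes. Substituting in $w=s^n\exp(-\sum_k\sum_is_i^k/(ks^k))$ gives $w=w_D$. The same argument, apart from rationality, applies to each component of $W_D$.

Finally, let $\phi_i(r)$ be the values of $\phi$ on the fiber. The same residue computation shows that $N_H=\sum_i\phi_i\prod_{l\ne i}(s-s_l)$. The poles of $\phi$ are zeros of $I$, and there $\phi^2/r^m$ is finite. So $N_H$ is a polynomial within the stated degree bound. Setting $s=s_i$ gives $N_H=\phi\,\partial_sw_D$ on $W_D$.
\end{proof}

\begin{rmk}
For $D=5$ the only prototype is $(0,1,1,-1)$, so $n=2$. Its leading terms give $s_P^2/r_P\to125$. For comparison, the known family $v^2=u^5-5u^3+5u-2t$ over $W_5$ has $125r=4m^2$ and $125s=722m^3-890m^2+250m$, where $m=(2-2t^2)/(7-2t^2)$. Thus
\[ w_5(r,s)=\big(s+\tfrac{445}2r\big)^2-125\,r\big(1+\tfrac{361}4r\big)^2. \]
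\end{rmk}

\section{Denominators}\label{sec:den}
From now on $D$ is not a square. In this section we compute the Gauss norm $\|w_D\|_p$, the largest $p$-adic absolute value of a coefficient.

\paragraph{Sums over triples.}
No triple has $c+e=b$, since then $D=(e+2c)^2$. The involution $(b,c,e)\mapsto(c,b,-e)$ of $\T$ reverses the inequality $c+e<b$. A triple satisfying this inequality carries $g\varphi(h)/h$ prototypes. Therefore
\begin{equation}\label{eq:n}
n=\sum_\T\varphi(h)\,b/h.
\end{equation}

\begin{prop}\label{prop:sums}
We have $\sum_\T b\,\big(1+\log(D/b)+\operatorname{ord}_2b\big)\ll D^{3/2}\ll n$. In particular $n\asymp D^{3/2}$.
\end{prop}

\begin{proof}
The solutions of $e^2\equiv D\bmod p^k$ lie in at most two classes modulo $p^{\lceil k/2\rceil}$. So for $m\le D$, the number of $e$ with $|e|<\sqrt D$ and $e^2\equiv D\bmod m$ is $O(D^{1/2}m^{-1/3})$. Since $b\le D/c$, we have $b(1+\log(D/b))\ll Dc^{-3/4}$. Taking $m=c$ bounds the first two terms. Taking $m=2^kc$ bounds the last by a constant times $\sum_{k,c}D^{3/2}c^{-1}(2^kc)^{-1/3}$. The triples with $c=1$ give the lower bound for $n$.
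\end{proof}

Let $W$ be the union of the curves $W_{D/m^2}$, over all $m\ge1$ for which $D/m^2$ is a discriminant. It consists of the eigenforms with a double zero for real multiplication by $\mathcal O_D$, proper or not. Its equation $F_D=\prod_mw_{D/m^2}$ has degree $n^+=\sum_\T b$ in $s$. The main step is the following.

\begin{prop}\label{prop:gauss}
Let $S_p=\sum_\T b\log|h/b|_p$. Then $\log\|F_D\|_p=12S_p$ for odd $p$, and $\log\|F_D\|_2=O(n)$.
\end{prop}

\paragraph{Totally degenerate points.}
We work over $\cc_p$ and put $\eta=|16|$, so that $\eta=1$ for odd $p$. By Proposition \ref{prop:theta}, at a point of $\U$ with $z\ne\pm1$ the six slopes are distinct, and
\begin{equation}\label{eq:order}
|\xi_1|=|\xi_2|<|\xi_5|,\,|\xi_6|<|\xi_3|=|\xi_4|.
\end{equation}
So such a point defines a genus two curve with ordered Weierstrass points.

\begin{prop}\label{prop:charts}
Every point of $\wt W(\cc_p)$ with $|x|,|y|<\eta$ comes from $\U$ in exactly one of the following five ways.
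\begin{itemize}
\item[(A)] The slope of $\omega$ is $\xi_6$, and $(P_1,\dots,P_5)=(\xi_1,\dots,\xi_5)$.
\item[(B)] The slope is $\xi_1$, $|z-1|<|2|$, and $(P_1,\dots,P_5)$ is $(\xi_2,\xi_5,\xi_3,\xi_4,\xi_6)$ or $(\xi_5,\xi_2,\xi_3,\xi_4,\xi_6)$.
\item[(C)] The slope is $\xi_1$, $|z-1|<|2|$, and $(P_1,\dots,P_5)$ is $(\xi_3,\xi_4,\xi_2,\xi_5,\xi_6)$ or $(\xi_3,\xi_4,\xi_5,\xi_2,\xi_6)$.
\end{itemize}
It comes from exactly two points of $\U$, which are exchanged by $z\mapsto1/z$.
\end{prop}

\begin{proof}
Place the five points at $0,x,\infty,1/y,1$. Inverting the coordinate $u$ and exchanging $x$ and $y$ if necessary, assume that the sixth branch point has absolute value at least one. The polynomial defining the curve is then a square on the annulus $|x/4|<|u|<|4|$. This annulus has two preimages, while each complementary disc has connected preimage. So the reduction graph has a cycle, and the Jacobian has positive toric rank. The character group of the torus is a module over $\mathcal O_D$, so its rank is two. A reduced basis of this lattice presents the Jacobian by a point of $\U$.

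Call two points of a finite set a \emph{twin} if some disc in $\pp^1$ contains them and no other point of the set. The twins among the $P_i$ are $\{P_1,P_2\}$ and $\{P_3,P_4\}$. The sign changes of $\alpha,\beta,z$ realize all eight reorderings within the pairs $\{\xi_1,\xi_2\}$, $\{\xi_3,\xi_4\}$, $\{\xi_5,\xi_6\}$. Exchanging the basis vectors exchanges the first two pairs. So we may assume that the slope of $\omega$ is $\xi_6$ or $\xi_1$. In the first case, Equation \ref{eq:order} and these symmetries lead to (A).

In the second case, one twin is $\{\xi_3,\xi_4\}$ and the other lies in $\{\xi_2,\xi_5,\xi_6\}$. If it contains $\xi_2$, we may take it to be $\{\xi_2,\xi_5\}$. Then $|\xi_5|<|\xi_6|$, that is $|z-1|<|2|$, and we reach (B) or (C). If it is $\{\xi_5,\xi_6\}$, then one of $|x|,|y|$ equals $|1-\xi_5/\xi_6|=|4z/(z+1)^2|$. As $\eta\le|4|$, this forces $|z|\ne1$. The substitution $z\mapsto1/z$ negates all slopes, so we may assume $|z|>1$. Then
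\[ \alpha^{m_1^2}\beta^{m_2^2}z^{2m_1m_2}=(\alpha z)^{m_1^2}(\beta z)^{m_2^2}(1/z)^{(m_1-m_2)^2}, \]
and all three bases have absolute value less than one. Changes of basis that permute the three squares keep us in $\U$ and permute the three pairs transitively. This brings us to (A).

The five cases are distinguished by which of $P_1,\dots,P_4$, if any, forms a twin with the sixth point. Finally, an isomorphism between the curves of two points of $\U$ that respects the numbering of the $\xi_i$ induces a change of basis that is trivial modulo $2$. On $\U$, the vectors $\pm(1,0)$ and $\pm(0,1)$ are the only minimal vectors in their classes modulo $2$ for the form $-\log|\alpha^{m_1^2}\beta^{m_2^2}z^{2m_1m_2}|$. So the change of basis is diagonal. After possibly applying $z\mapsto1/z$, it is $\pm1$. Then $\alpha^2,\beta^2,z^2$ and all the $\xi_i$ agree, and so the two points agree.
\end{proof}

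\paragraph{Real multiplication.}
The self-adjoint endomorphisms of the surface attached to $(\alpha,\beta,z)$ are the integer matrices that are symmetric for the multiplicative period pairing on the character lattice. Up to sign and the addition of scalars, one of discriminant $D$ is $\left(\begin{smallmatrix}0&b\\c&e\end{smallmatrix}\right)$, with $c>0$ and $e^2+4bc=D$. Here $b$ may have either sign. So the form with slope $\xi_i$ lies in $W$ if and only if, for some such $(b,c,e)$ and some root $\rho$ of $c\rho^2+e\rho=b$,
\begin{equation}\label{eq:rm}
\xi_i=\rho,\qquad \beta^{2c}=\alpha^{2b}z^{2e}.
\end{equation}
The number $\rho$ determines $(b,c,e)$.

The two equations are transverse. The argument uses the heat equation, as in \cite{MZ}. The derivation $\alpha\partial_\alpha-\rho z\partial_z+\rho^2\beta\partial_\beta$ kills $\alpha^{2b}z^{2e}\beta^{-2c}$, and it multiplies the $m$th term of $\theta_i$ by $(m_1-\rho m_2)^2$. So it takes $A_1-\rho A_2$, the derivative of $\theta_i$ at the origin in the direction $(1,-\rho)$, to the third derivative in that direction. Where the first derivative vanishes the third does not, because the zero of $\omega$ has order exactly two.

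\paragraph{Counting solutions.}
We use one standard fact. Consider three equations in three variables of fixed nonzero absolute values. Suppose that each sets a monomial, times an analytic function at distance less than one from $1$, equal to a constant of the same absolute value. If the exponent matrix has determinant $\delta\ne0$, then there are $|\delta|$ solutions counted with multiplicity. Indeed, after scaling, the map reduces to an isogeny of tori of degree $|\delta|$, so it is finite and flat of that degree.

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $f(x,y)=I^{3n^+}F_D(r,s)$, and let $\|f\|$ be its maximum on $|x|,|y|\le\eta$. For odd $p$, Equation \ref{eq:bdry} shows that $r$ and $s$ remain algebraically independent modulo $p$. Hence $\|f\|=\|F_D\|_p$. For $p=2$ we have $\log\|f\|=\log\|F_D\|_2+O(n)$. This holds because $(r,s)$ is somewhere a local isomorphism, and the maxima of a polynomial of degree $O(n)$ on two fixed polydiscs differ by a factor $\exp O(n)$.

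By Equation \ref{eq:bdry}, $f(x_0,0)=(x_0(1-x_0))^{2n^+}$. The Newton polygon of $f(x_0,\cdot)$ therefore gives
\begin{equation}\label{eq:newton}
\log\|f\|=2n^+\log\eta+\lim_{|x_0|\uparrow\eta}\ \sum_{f(x_0,y)=0,\ |y|<\eta}\log(\eta/|y|).
\end{equation}
We choose $x_0$ outside a countable set. By Proposition \ref{prop:inj}, the roots are then simple and correspond bijectively to the points of $\wt W$ with $x=x_0$. We can also avoid the critical values of $x$ on the countably many smooth analytic curves given by Equation \ref{eq:rm}, so that all solutions counted below are simple.

Fix $\rho$ and one of the five cases, and add the equation $x=x_0$ to Equation \ref{eq:rm}. In case (A), Equation \ref{eq:xy} puts the system in the form above, in the variables $\alpha,\beta,z$. In case (B) we use $\alpha,\beta$ and $\varepsilon=z-1$. Up to factors at distance less than one from $1$, Proposition \ref{prop:theta} gives
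\[ \xi_1=4\alpha\varepsilon,\qquad x=\pm\varepsilon^2/4,\qquad y=\pm16\beta,\qquad z=1. \]
In case (C), $x$ and $y$ are exchanged. The results are as follows.
\begin{center}
\begin{tabular}{lcl}
\toprule
Case & Solutions & Absolute values\\
\midrule
(A), $|z|>1$ & $2c$ & $|y/4|^c=|x_0/4|^b\,|(\rho-1)/2|^{b-c-e}$\\
(A), $|z|=1$ & $2c$ & $|\alpha|=|x_0(1-\rho^{-2})/16|,\quad |y|=|16/(1-\rho^2)|\,|\alpha|^{b/c}$\\
(B) & $4c$ & $|\alpha|=|\rho/8|\,|x_0|^{-1/2},\quad |y|=|16|\,|\alpha|^{b/c}$\\
(C) & $2b$ & $|\alpha|=|x_0/16|^{c/b},\quad |y|=|\rho/(8\alpha)|^2$\\
\bottomrule
\end{tabular}
\end{center}
The first row applies when $|\rho-1|<|2|$, and the second when $|\rho-1|=|\rho+1|$. A row contributes if and only if it gives $|y|<\eta$ and, for the last three rows, $b>0$ and $|\alpha|<1$. Case (A) with $|z|<1$ mirrors the first row. Cases (B) and (C) have two labelings each, and every point of $\wt W$ is counted twice. So the rows enter Equation \ref{eq:newton} with weights $1,\frac12,1,1$.

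Put $b^*=b-c-e$. The number $\rho^*=\rho-1$ is a root for the triple $(b^*,c,e+2c)$, and this substitution is a bijection on triples with $c>0$. The first row requires $b>0$ or $b^*>0$. So only finitely many $\rho$ occur, and we may pass to the limit term by term.

Let $p$ be odd. The limits of $\sum\log(1/|y|)$ in the four rows are
\[ 2b^*\log^+|1/\rho^*|,\qquad 4c\log^+|\rho|,\qquad 4b\log^+|1/\rho|,\qquad 4b\log^+|1/\rho|, \]
where $b^*>0$ in the first and $b>0$ in the others. By Gauss's lemma, the sums of $\log^+|1/\rho|$ and of $\log^+|\rho|$ over the two roots are $\log|h/b|$ and $\log|h/c|$. The set $\T$ is symmetric in $b$ and $c$. So the weighted total is $2S_p+2S_p+4S_p+4S_p=12S_p$.

Let $p=2$. In the second row, $|1-\rho^{\pm2}|$ lies between $|4|\max(1,|\rho|^{\pm2})$ and $\max(1,|\rho|^{\pm2})$. So the table shows that the same four expressions are upper bounds, up to errors $O(c+\max(b,0))$. In the first row the expression is replaced by $0$ if $b^*<0$. Summed over the triples with $b>0$ or $b^*>0$, the errors are $O(n^+)$. By Proposition \ref{prop:sums}, both $n^+$ and $S_2$ are $O(n)$.
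\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}]
Since $w_D$ is monic in $s$, its denominator is $\prod_p\|w_D\|_p$. Let $\Pi_D$ be the product over $\T$ in the theorem. From $\sum_{m\mid h}\varphi(h/m)=h$ we get $\prod_m\Pi_{D/m^2}=\prod_\T(b/h)^{12b}$. Gauss norms are multiplicative, so Proposition \ref{prop:gauss} and induction on $D$ give $\|w_D\|_p=|\Pi_D|_p^{-1}$ for odd $p$. Finally $1\le\|w_D\|_2\le\|F_D\|_2$, and $\operatorname{ord}_2\Pi_D=O(n)$ by Proposition \ref{prop:sums}.
\end{proof}

\section{Heights}\label{sec:height}
In this section we show that the largest absolute value $\|w_D\|_\infty$ of a coefficient satisfies
\begin{equation}\label{eq:arch}
\log\|w_D\|_\infty=6n\log D+O(n).
\end{equation}
Together with Theorem \ref{thm:den}, this will prove Theorem \ref{thm:height}.

\paragraph{Jensen's formula.}
Now let $f=I^{3n}w_D(r,s)\in\cc[x,y]$. Comparing maxima on fixed polydiscs, as before, gives $\log\|f\|_\infty=\log\|w_D\|_\infty+O(n)$. Fix a smooth, rotation invariant probability measure $\nu$ supported in $1/4\le|x|\le1/2$. By Mahler's inequalities, $\log\|f\|_\infty$ is within $O(n)$ of the mean of $\log|f|$ over $\nu$ and the circle $|y|=1$. Jensen's formula, Equation \ref{eq:bdry} and Proposition \ref{prop:inj} give
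\begin{equation}\label{eq:jensen}
\log\|w_D\|_\infty=\int_{\wt W_D}\log^+|1/y|\ x^*\nu+O(n).
\end{equation}

\paragraph{Long cylinders.}
On a genus two form with a double zero, each maximal cylinder is invariant under the hyperelliptic involution and has two Weierstrass points on its core. For a point of $\wt W_D$, let $M$ be the largest modulus of a cylinder whose core contains $P_3$ and $P_4$, or $0$ if there is none. Two such cylinders cross, so at most one has modulus greater than one. Let $\sys$ be the length of the shortest saddle connection when the area is one.

\begin{prop}\label{prop:cyl}
For $1/4\le|x|\le1/2$ we have $\log^+|1/y|=\pi\max(M-2,0)+O(1+\log^+(1/\sys))$.
\end{prop}

\begin{proof}
Place $P_3,P_4,P_5,P_2,P_1$ at $0,y,1,1/x,\infty$. Up to scale,
\[ \omega^2=\frac{(u-t)\,du^2}{u(u-y)(1-u)(1-xu)}\quad\text{for some }t\in\cc. \]
Half of a cylinder of modulus $M$ projects to an annulus of modulus $M/2$ separating $\{0,y\}$ from $\{1,\infty\}$. Teichm\"uller's bound \cite[Chapter 4]{Ah} gives $\exp(\pi M)\le16(1+1/|y|)$. This is one of the two inequalities.

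For the other, we may assume that $|y|$ is small. Put $k=\min(1,\max(|t|,|y|))$. We claim that $\pi M\ge\log(k/|y|)-O(1)$. We may assume that $k/|y|$ is large, so that $|t|\ge k$. Fix a small absolute constant $\delta$. On $|y|/\delta\le|u|\le\delta k$ we can write $\omega=C(1+\psi)\,du/u$, where the Laurent series $\psi$ has no constant term and $\psi=O(|y/u|+|u|/k)$. Integrating from the middle circle, we find a function $U=u(1+O(\delta))$ with $\omega=C\,dU/U$. By the argument principle, $U$ takes each value with $2|y|/\delta<|U|<\delta k/2$ exactly once. This gives a flat cylinder on the sphere, of modulus $\log(k/|y|)/2\pi-O(1)$, that encloses only the branch points $0$ and $y$. Its two lifts lie in one cylinder through $P_3$ and $P_4$. The claim follows.

It remains to bound $\log(1/k)$. If $k<1/2$, the area of $\omega$ is bounded below, and the segment $[0,y]$ has length $O(\sqrt k)$. Its preimage is an essential closed curve. So $\sys\ll\sqrt k$.
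\end{proof}

By Minsky and Weiss \cite[Theorem 6.3]{MW}, there are absolute constants $C,\gamma>0$ with the following property. In genus two, the horocycle orbit of a form without horizontal saddle connections spends a proportion at most $C\delta^\gamma$ of any sufficiently long time interval $[0,T]$ in $\{\sys<\delta\}$. Averaging over the invariant measure shows that this set occupies a proportion at most $C\delta^\gamma$ of $\wt W_D$. The hyperbolic area of $\wt W_D$ is $O(n)$ by Theorem \ref{thm:main}. By the Schwarz lemma for $x:\wt W_D\to\cc\setminus\{0,1\}$, the measure $x^*\nu$ is at most a constant times hyperbolic area. So the error in Proposition \ref{prop:cyl} integrates to $O(n)$, and Equation \ref{eq:jensen} becomes
\begin{equation}\label{eq:unfold}
\log\|w_D\|_\infty=\int_{M>2}\pi(M-2)\,x^*\nu+O(n).
\end{equation}

\paragraph{The integral at one cusp.}
The next proposition estimates each piece of Equation \ref{eq:unfold} from the leading term of $x$ alone.

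\begin{prop}\label{prop:nev}
Let $\nu$ be a smooth probability measure with compact support in $\cc\setminus\{0,1\}$. Let $x(\zeta)=16A\zeta^k+\cdots$, with $A\ne0$ and $k\ge1$, be holomorphic on the unit disc and omit $0$ and $1$ for $\zeta\ne0$. For $0<R<1$ put $\delta_0=k\log(1/R)$ and $\delta_1=\delta_0+\log|1/A|$. Then
\[ \log^+(1/\delta_1)-O(1)\le\int\log^+|R/\zeta|\ x^*\nu\le\log^+(1/\delta_0)+O(1), \]
with constants depending only on $\nu$.
\end{prop}

\begin{proof}
Let $\Lambda(v)=16v+\cdots$ be the modular lambda function in the variable $v=\exp(\pi i\tau)$. It is a covering of $\cc\setminus\{0,1\}$ by the punctured disc. The preimages of the point with parameter $\tau_0$ satisfy $\log|1/v|=\pi\im\tau_0/|m_1\tau_0+m_2|^2$, where $\pm(m_1,m_2)$ runs over coprime pairs with $m_1$ even. Counting these pairs in an ellipse shows that $\Lambda^*\nu$ gives $\{|v|<\exp(-t)\}$ mass $1/t+O(t^{-3/4})$ for $t\le1$. The mass is zero for large $t$. Integrating in $t$ gives
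\begin{equation}\label{eq:T}
\int\log^+\frac{\exp(-\delta)}{|v|}\ \Lambda^*\nu=\log^+(1/\delta)+O(1).
\end{equation}

Lift $x$ to a self-map $\psi(\zeta)=A\zeta^k+\cdots$ of the disc with $x=\Lambda\circ\psi$. Our integral is $\int N\,\Lambda^*\nu$, where $N(v)=\sum_{\psi(\zeta)=v}\log^+|R/\zeta|$. The Schwarz lemma gives $|A|\le1$ and $|\psi|\le\exp(-\delta_0)$ on $|\zeta|\le R$. Littlewood's inequality \cite{Sh} then gives $N(v)\le\log^+(\exp(-\delta_0)/|v|)$. With Equation \ref{eq:T}, this proves the upper bound.

By Jensen's formula, $N(v)+\log|v|$ is the mean of $\log|\psi-v|$ on $|\zeta|=R$. Its average over any circle centered at $v=0$ is at least the mean of $\log|\psi|$, which is at least $-\delta_1$. So the nonnegative function $\log|1/v|-N(v)$ has circle averages at most $\delta_1$. The measure $\Lambda^*\nu$ is at most a constant times hyperbolic area on the punctured disc. This area is rotation invariant and gives $B=\{|v|<\exp(-\delta_1)\}$ mass $2\pi/\delta_1$. Hence $\int_BN\,\Lambda^*\nu\ge\int_B\log|1/v|\,\Lambda^*\nu-O(1)$, and Equation \ref{eq:T} gives the lower bound.
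\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Every cylinder direction on a Teichm\"uller curve defines a cusp. So $\{M>2\}$ is a disjoint union of punctured discs, one for each cusp of $\wt W_D$ at which $P_3$ and $P_4$ collide. There are three choices for the other colliding pair. They are exchanged by permutations of $P_1,P_2,P_5$, which change $x$ by automorphisms of $\cc\setminus\{0,1\}$. Since Proposition \ref{prop:nev} allows any $\nu$, it suffices to treat the pair $\{P_1,P_2\}$ and multiply by three.

Each cusp of $W_D$ lies below $60$ cusps of $\wt W_D$, four for each choice of two disjoint pairs. Of the four belonging to $\{P_1,P_2\}$ and $\{P_3,P_4\}$, two have $P_1$ in the wide cylinder. We label these by the triple $(b,c,e)$ of the prototype, and the other two by $(c,b,-e)$. Then each triple in $\T$ labels $2g\varphi(h)/h$ cusps.

At such a cusp, let $\zeta$ be the coordinate on the covering punctured unit disc. The cylinders through $P_1$ and $P_3$ have moduli $(c'/\pi)\log|1/\zeta|$ and $(b'/\pi)\log|1/\zeta|$, and their circumferences have ratio $\rho=b/\lambda$. Thus $\pi(M-2)=b'\log|R/\zeta|$ on $|\zeta|<R=\exp(-2\pi/b')$. By Equation \ref{eq:periods}, $|\zeta|^{c'}=|\alpha||z|^{1/\rho}$. So Equation \ref{eq:xy} gives $x=16A\zeta^{c'}+\cdots$, where
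\[ \log|1/A|=(1+\rho^{-1})\log(1+\rho^{-1})+(1-\rho^{-1})\log|1-\rho^{-1}|\ll\rho^{-2}\le D/b^2. \]
In Proposition \ref{prop:nev} we therefore have $\delta_0=2\pi c/b\ge1/D$ and $\delta_1\ll D/b^2$. The cusp contributes $b'\big(\log D+O(1+\log(D/b))\big)$ to Equation \ref{eq:unfold}. By Equation \ref{eq:n} and Proposition \ref{prop:sums}, the total is
\[ 3\sum_\T\frac{2\varphi(h)b}{h}\big(\log D+O(1+\log(D/b))\big)=6n\log D+O(n). \]
This proves Equation \ref{eq:arch}.

Since $h\le c\le D/b$, we also have $\log(b/h)=\log D+O(\log(D/b))$. By Theorem \ref{thm:den} and Proposition \ref{prop:sums}, the logarithm of the denominator of $w_D$ is $12n\log D+O(n)$. Adding Equation \ref{eq:arch} gives the theorem.
\end{proof}

\section{Computing the models}\label{sec:time}
In this section we evaluate Equation \ref{eq:main} modulo many primes and apply the Chinese remainder theorem, as is done for classical modular polynomials in \cite{BLS}. Besides standard fast arithmetic, we use two results.
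\begin{itemize}
\item Power series defined recursively by a fixed number of sums, products, inversions and termwise integrations can be computed modulo $q^N$ in $N(\log N)^{O(1)}$ ring operations (van der Hoeven \cite{vdH}).
\item Let $\ff$ be a finite field and let $B=\ff[\mu,q]/(G_1(\mu),G_2(q))$ have finite dimension $\delta$. Given $r,s\in B$, a linear form $\psi$ on $B$ and bounds with $k_1k_2\le\delta$, all values $\psi(r^js^k)$ with $j<k_1$ and $k<k_2$ can be computed in $O(\delta^{1+\epsilon}\log^2|\ff|)$ bit operations (Poteaux and Schost \cite{PS}, extending Kedlaya and Umans \cite{KU}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Theorems \ref{thm:den} and \ref{thm:height} give a known multiple of $w_D$ with integer coefficients of $O(n\log D)$ digits. So it suffices to compute $w_D$ modulo $O(n)$ primes $\ell$ in $[CD^{5/2},2CD^{5/2}]$, for a large constant $C$, in time $O(n^{2+\epsilon})$ each. Reconstructing the $O(n^2)$ coefficients then takes time $O(n^{3+\epsilon})$. By M\"obius inversion it suffices to compute $F_D$ modulo $\ell$.

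A prototype and its positive multiples give the same series $r_P,s_P$. So $F_D$ is given by Equation \ref{eq:main} without the condition $\gcd(a,b,c,e)=1$. Collecting the terms for each triple with $c+e<b$ writes $F_D$ as a product of factors that are monic of degree $b+c$ in $s$, with power series in $r$ as coefficients. We need these factors modulo $r^K$, where $K=2n^+$.

Fix a triple, and choose integers $m_1,m_2$ with $m_1b'-m_2c'=1$. Replacing $q$ by $\kappa^{m_2}q$ does not change the residues. It changes the leading coefficients in Equation \ref{eq:init} to $16\lambda^2\mu^{m_1}$ and $16b^2\mu^{m_2}$, where $\mu=\kappa^{b'}$. As $a$ runs from $0$ to $g-1$, the numbers $\pm\mu$ run through the roots of
\[ G(\mu)=\mu^{2g}-\Big(\frac{b-\lambda}{b+\lambda}\Big)^{2e}. \]
Changing the sign of $\mu$ only relabels the $t_i$. So the sum of the residues over $a$ is half the trace of one residue computed over $\qq(\sqrt D)[\mu]/(G)$.

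Put $N=2K(b'+c')=O(D^{5/2})$. To order $N$, the recursion of Proposition \ref{prop:rec} and the residues involve division only by integers that are $O(N)$ and by $\mu$, $b$, $\lambda$ and $b\pm\lambda$. The last two have norms $-bc$ and $b(b-c\pm e)$. So for large $C$ we can work over $\ff=\ff_\ell(\sqrt D)$. A square root of $D$ can be found, or shown not to exist in $\ff_\ell$, by exhaustive search within the allowed time.

Compute $r_P$ and $s_P$ in $B=\ff[\mu,q]/(G,q^N)$, which has dimension $4K(b+c)$. The form $dr_P/r_P^K$ has a pole of order at most $N$, so $\psi(u)=\operatorname{Tr}\Res(u\,dr_P/r_P^K)$ is a linear form on $B$. The residues we need are the values $\psi(r_P^{K-1-j}s_P^k)$ for $j<K$ and $k\le b+c$. One truncated exponential then gives the factor. By the two results quoted above, all this takes time $O((K(b+c))^{1+\epsilon})$. The sum of $b+c$ over the triples used is $n^+=O(n)$. So computing all the factors, and multiplying them along a binary tree, takes time $O(n^{2+\epsilon})$. Since $n\asymp D^{3/2}$ and $\epsilon$ is arbitrary, the theorem follows.
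\end{proof}

\end{document}
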